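\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sym}{\operatorname{Sym}}

\title[The equivariant G\"ottsche formula]{An elementary proof of G\"ottsche's formula for surfaces with finite group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a smooth projective surface $S$ acted on by a finite group $G$, Zhan determined the Hodge pieces of the Hilbert schemes $S^{[n]}$ as representations of $G$. We give a short direct proof. Comparing the ways of adding a point to a finite subscheme with the ways of removing one gives a first-order $q$-difference equation, and the product formula follows by iteration. The proof does not use Nakajima operators, the decomposition theorem, the Weil conjectures, torus actions or punctual Hilbert schemes. The formulas of G\"ottsche and G\"ottsche--Soergel are not assumed, and come out as the case $G=1$.
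\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a smooth complex projective surface, and let $S^{[n]}$ be the Hilbert scheme of its subschemes of length $n$. If $S$ is a K3 surface, the argument of Yau--Zaslow \cite{YZ96} and Beauville \cite{Bea99} reduces the enumeration of rational curves on $S$ to G\"ottsche's formula \cite{Go90} for the Euler characteristics,
\[
\sum_{n=0}^{\infty}e(S^{[n]})t^{n}=\prod_{m=1}^{\infty}(1-t^{m})^{-24}.
\]
Zhan \cite{Z21} studied the same enumeration in the presence of symmetries. The main theorem of that paper refines G\"ottsche's formula, for every surface, to an identity of representations. Our purpose is to prove this theorem from first principles.

Throughout, $G$ is a finite group and $R_{\bbc}(G)$ is its complex representation ring. As in \cite{Z21}, we attach to a smooth projective $G$-variety $X$ the following elements of $R_{\bbc}(G)[u,v]$:
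\[
F(X)=\sum_{p,q}[H^{p,q}(X)]u^{p}v^{q},\qquad E(X)=\sum_{p,q}(-1)^{p+q}[H^{p,q}(X)]u^{p}v^{q}.
\]

\begin{thm}[{\cite[Theorem 1.1]{Z21}}]\label{main}
Suppose that $G$ acts on a smooth complex projective surface $S$, and put $h_{p,q}=\dim H^{p,q}(S)$. Then $\sum_{n\geq0}F(S^{[n]})t^{n}$ is equal in $R_{\bbc}(G)[u,v][[t]]$ to
\[
\prod_{m=1}^{\infty}\prod_{p,q}\left(\sum_{i=0}^{h_{p,q}}(-1)^{i(p+q+1)}[\wedge^{i}H^{p,q}(S)]u^{i(p+m-1)}v^{i(q+m-1)}t^{mi}\right)^{(-1)^{p+q+1}}.
\]
\end{thm}

\begin{remark}
In \cite{Z21} this is deduced from the theorem of Nakajima and Grojnowski \cite{N97}, \cite{Gr96} that $\bigoplus_nH^{*}(S^{[n]})$ is a Fock space, which rests on the Heisenberg relations and on G\"ottsche's Betti numbers. Boissi\`ere \cite{Bo12} had used that route to compute Lefschetz numbers. A second proof \cite{Z22} combines the cell decomposition of the punctual Hilbert scheme \cite{ES87} with the Weil conjectures and $p$-adic Hodge theory. For $G=1$ the formula is due to G\"ottsche and Soergel \cite{GS93}, who use the decomposition theorem; other proofs are in \cite{Ch96}, \cite{dCM02} and \cite{GLM06}. All of these arguments depend on the stratification of the Hilbert--Chow morphism and on a theorem about its fibres. Neither is needed here.
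\end{remark}

The idea is to introduce one more variable. Consider the varieties of $k$ ways to go down, or up, from a given subscheme:
\[
\begin{aligned}
D_{n,k}&=\{(Z;Z_1,\dots,Z_k)\in S^{[n]}\times(S^{[n-1]})^{k}: Z_i\subset Z\text{ for all }i\},\\
U_{n,k}&=\{(Z;Z_1,\dots,Z_k)\in S^{[n]}\times(S^{[n+1]})^{k}: Z_i\supset Z\text{ for all }i\}.
\end{aligned}
\]
Here $n,k\geq0$, $S^{[-1]}=\emptyset$ and $D_{n,0}=U_{n,0}=S^{[n]}$. The group $G\times\fS_k$ acts on these varieties and on $S^k$. Write $E^{-}$ for the part of the Hodge--Deligne polynomial on which the symmetric group $\fS_k$ acts by the sign character (see Section 2), and put
\[
\Phi(z)=\sum_{n,k\geq0}E^{-}(D_{n,k})\,t^{n}(-z)^{k},\qquad P(z)=\sum_{k\geq0}E^{-}(S^{k})(-z)^{k}.
\]
The series $P$ is known by the K\"unneth formula, and $\Phi(0)=\sum_n E(S^{[n]})t^n$ is the series we want. Theorem \ref{main} follows by iterating the next identity.

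\begin{thm}\label{difference}
The series $\Phi$ lies in $R_{\bbc}(G)[u,v,z][[t]]$ and satisfies
\[
\Phi(z)=P(tz)\,\Phi(uvtz),\qquad \Phi(1)=1.
\]
\end{thm}

We use the formal properties of mixed Hodge structures, Grothendieck's construction of $S^{[n]}$ as a closed subscheme of a Grassmannian, and Fogarty's theorem \cite{Fo68} that $S^{[n]}$ is smooth. The last of these serves only to read off the Hodge pieces from the Hodge--Deligne polynomial.

\begin{remark}
We have not found Theorem \ref{difference} in the literature, but its ingredients have precedents. Lemma \ref{socle} and the description of $U_{n,1}$ and $D_{n,1}$ as projectivizations are classical; see Ellingsrud--Str\o mme \cite{ES98}. That lemma is the analogue of the fact that a Young diagram has one more addable than removable box, on which Stanley's differential posets \cite{St88} are modelled. Lemma \ref{descent} is a simple case of cohomological descent \cite{De74}, in the alternating form used by Goryunov and Mond \cite{GM93}.

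The closest geometric arguments we know are those of Nakajima--Yoshioka \cite{NY11} and, following a suggestion of Oblomkov, Hsiao--Szenes \cite{HS18}. They study pairs of ideals $I\supset J\supset\mathfrak{m}_xI$, for a fixed point $x$, through Grassmannian fibrations, and they take a count of torus fixed points as an input. Here sign components of fibre powers replace the Grassmannians. This lets the points move and collide, and the resulting relations determine $E(S^{[n]})$ by themselves.
\end{remark}

The eta products found in \cite{Z21} are cases of the following consequence. We write $[e(X)]$ for the value of $E(X)$ at $u=v=1$, and $\eta(t)=t^{1/24}\prod_{m\geq1}(1-t^m)$.

\begin{cor}\label{K3}
Let $g$ be an automorphism of finite order $N$ of a complex projective K3 surface $S$. Then
\[
\sum_{n=0}^{\infty}\Tr(g,[e(S^{[n]})])t^{n}=t\prod_{d\mid N}\eta(t^{d})^{-c_d},
\]
where the integers $c_d$ are determined by $\sum_{d\mid k}d\,c_d=e(S^{g^k})$ for all $k\mid N$.
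\end{cor}

Section 2 contains the general facts about cohomology that we need. Theorems \ref{difference} and \ref{main} are proved in Section 3. Section 4 contains the proof of Corollary \ref{K3} and two examples. The results of \cite{Z21} on K-equivalence and compactified Jacobians play no role in Theorem \ref{main}, and we do not revisit them.

\section{Alternating cohomology}

A variety is a reduced quasi-projective scheme over $\bbc$, possibly reducible. Fibres and fibre products carry the reduced structure, and cohomology has complex coefficients.

Recall from \cite{De74} and \cite{PS08} that $H^{i}_c(X)$ has a mixed Hodge structure. It is compatible with proper pullback, with K\"unneth and cup products, and with the long exact sequence of a closed subvariety. Taking the graded piece of type $(p,q)$ is an exact functor. Hence, for any variety $X$ with a finite group action, the polynomial
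\[
E(X)=\sum_{i,p,q}(-1)^{i}[H^{i}_c(X)^{p,q}]u^{p}v^{q}
\]
is additive over invariant stratifications. For smooth projective $X$ it agrees with the earlier definition.

If $G\times\fS_k$ acts on $X$, let $H^{*}_c(X)^{-}$ be the subspace on which $\fS_k$ acts by the sign character. Define $E^{-}(X)\in R_{\bbc}(G)[u,v]$ by the same formula applied to this subspace, so that $E^-=E$ for $k\leq1$. Call an $\fS_k$-variety $X$ \emph{negligible} if $H^{*}_c(X)^{-}=0$. We use three standard facts.

\begin{itemize}
\item[(a)] If $Y\to X$ is a fibre product of projectivized vector bundles, with fibres $\bbp^{r_1},\dots,\bbp^{r_k}$ and hyperplane classes $\xi_1,\dots,\xi_k$, then
\[
H^{*}_c(Y)=\bigoplus_{0\leq a_i\leq r_i}H^{*}_c(X)\,\xi_1^{a_1}\cdots\xi_k^{a_k}.
\]
Each $\xi_i$ has degree $2$ and type $(1,1)$.

\item[(b)] By the K\"unneth formula,
\[
H^{*}_c(X^{k})^{-}=\bigoplus_{i+j=k}\wedge^{i}H_c^{\rm even}(X)\otimes\Sym^{j}H_c^{\rm odd}(X).
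\]

\item[(c)] If $X'\subset X$ is closed and invariant, and two of $X$, $X'$, $X\setminus X'$ are negligible, then so is the third. If an $\fS_k$-invariant morphism $f\colon X\to T$ has negligible fibres, then $X$ is negligible. Indeed, the sheaves $(R^{j}f_{!}\bbc)^{-}$ have zero stalks, and the Leray spectral sequence applies.
\end{itemize}

For any representation $V$, the series $\sum_j[\Sym^{j}V]z^j$ and $\sum_i[\wedge^{i}V](-z)^i$ are inverse to each other. So (b) gives
\begin{equation}\label{P}
P(z)=\prod_{p,q}\left(\sum_{i=0}^{h_{p,q}}(-1)^{i}[\wedge^{i}H^{p,q}(S)]u^{ip}v^{iq}z^{i}\right)^{(-1)^{p+q}}.
\end{equation}

The next lemma is an inclusion--exclusion principle. We denote the $k$-th fibre power of $Y\to B$ by $Y^{k}_B$, with $Y^0_B=B$.

\begin{lemma}\label{descent}
Let $Y\to B$ be a proper surjective morphism of $G$-varieties. Suppose that the power $(Y_b)^{k}$ of every fibre is negligible for all $k>n$. Then $Y^k_B$ is negligible for $k>n$, and
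\[
\sum_{k=0}^{n}(-1)^{k}E^{-}(Y^{k}_B)=0.
\]
\end{lemma}

\begin{proof}
The first claim follows from (c). For the second, additivity and induction on $\dim B$ allow us to replace $B$ by a dense $G$-stable open subset. Every dense open subset contains one, namely the intersection of its translates. By spreading out a closed point of the fibre over each generic point of $B$, we may therefore assume that some finite \'etale surjection $M\to B$ factors through $Y$. No action of $G$ on $M$ is needed.

Let $\partial_0,\dots,\partial_k\colon Y_B^{k+1}\to Y_B^{k}$ be the maps that omit one factor. The \v Cech differential $\delta=\sum_i(-1)^{i}\partial_i^{*}$ takes alternating classes to alternating classes. It gives a bounded complex
\[
0\to H^{*}_c(B)\to H^{*}_c(Y)\to H^{*}_c(Y^{2}_B)^{-}\to H^{*}_c(Y^{3}_B)^{-}\to\cdots
\]
of graded mixed Hodge structures with $G$-action. It suffices to show that this is exact as a complex of vector spaces.

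Define $\tau\colon H^{*}_c(Y^{k+1}_B)\to H^{*}_c(Y^{k}_B)$ by pulling back to $M\times_BY^{k}_B$ and then averaging over the sheets of the finite covering $M\times_BY^{k}_B\to Y^{k}_B$. Put $\tau=0$ on $H^*_c(B)$. The map $\tau$ commutes with permutations of the last $k$ factors, so it preserves alternating classes. We have $\tau\partial_0^{*}=\mathrm{id}$, and $\tau\partial_i^{*}=\partial_{i-1}^{*}\tau$ for $i\geq1$. Hence $\tau\delta+\delta\tau=\mathrm{id}$.
\end{proof}

\section{Hilbert schemes of points}

We first recall how a point is added to, or removed from, a finite subscheme $Z\subset S$. Let $I_Z$ be the ideal sheaf of $Z$, let $\bbc_x$ be the skyscraper sheaf at $x\in S$, and put
\[
s(Z,x)=\dim\Hom(\bbc_x,\cO_Z).
\]
The following lemma is the only step in the proof of Theorem \ref{difference} which uses that $S$ is a smooth surface.

\begin{lemma}\label{socle}
For every $x\in S$ we have $\dim (I_Z\otimes\bbc_x)=s(Z,x)+1$.
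\end{lemma}

\begin{proof}
Let $b_i=\dim\Tor_i(\cO_Z,\bbc_x)$. These are the dimensions of the homology groups of the Koszul complex $\cO_{Z,x}\to\cO_{Z,x}^{\oplus2}\to\cO_{Z,x}$ on two local coordinates at $x$. Thus $b_2=s(Z,x)$ and $b_0-b_1+b_2=0$. Tensoring $0\to I_Z\to\cO_S\to\cO_Z\to0$ with $\bbc_x$ gives $\dim(I_Z\otimes\bbc_x)=1+b_1-b_0=1+b_2$.
\end{proof}

To add a point to $Z$ is to choose a quotient of $I_Z$ of length one. To remove a point is to choose a subsheaf of $\cO_Z$ of length one, or equivalently a quotient of length one of the dual module $\Hom_{\bbc}(\cO_Z,\bbc)$. On $S^{[n]}\times S$, let $\cI$ be the ideal of the universal subscheme $\mathcal Z$, and let $\omega$ be the $\cO_{\mathcal Z}$-module dual to $\cO_{\mathcal Z}$ over $S^{[n]}$. Both sheaves are $G$-equivariant. On the spaces of one-dimensional quotients, the tautological quotients define equivariant bijective morphisms
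\[
\bbp(\cI)\to U_{n,1},\qquad \bbp(\omega)\to D_{n,1}.
\]
Being proper, these are homeomorphisms, so for cohomological purposes we may treat them as identifications. By Lemma \ref{socle}, the fibres of $\bbp(\cI)$ and $\bbp(\omega)$ over $(Z,x)$ are
\[
\bbp^{s(Z,x)}\qquad\text{and}\qquad\bbp^{s(Z,x)-1},
\]
where $\bbp^{-1}=\emptyset$. The varieties $U_{n,k}$ and $D_{n,k}$ are the $k$-th fibre powers of $U_{n,1}$ and $D_{n,1}$ over $S^{[n]}$. In particular, both map to $S^{[n]}\times S^k$.

We now compare $U$ with $D$ in two ways.

\begin{lemma}\label{updown}
For all $n,k\geq0$,
\[
E^{-}(U_{n,k})=\sum_{i+j=k}E^{-}(S^{i})\,(uv)^{j}E^{-}(D_{n,j}).
\]
\end{lemma}

\begin{proof}
Fix $n$. Let $T_{k,d}\subset S^{[n]}\times S^{k}\times\bbz^{k}$ consist of the points $(Z;x_1,\dots,x_k;a_1,\dots,a_k)$ with
\[
0\leq a_i\leq s(Z,x_i)\ \text{ for all }i,\qquad a_1+\dots+a_k=d.
\]
Since $s$ is upper semicontinuous, this is a finite disjoint union of closed subvarieties of $S^{[n]}\times S^k$. It carries an action of $G\times\fS_k$ and is empty for large $d$. Let $T^{+}_{k,d}$ be the part where all $a_i\geq1$. We claim that, with coefficients in $R_{\bbc}(G\times\fS_k)$,
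\begin{equation}\label{T}
E(U_{n,k})=\sum_d(uv)^{d}E(T_{k,d}),\qquad E(D_{n,k})=\sum_d(uv)^{d-k}E(T^{+}_{k,d}).
\end{equation}

Stratify $S^{[n]}\times S^{k}$ by the value of $\sum_is(Z,x_i)$. The strata are invariant, so it is enough to prove \eqref{T} over one of them. There each $s(Z,x_i)$ is locally constant, because these functions are upper semicontinuous and have constant sum. The pullbacks of $\cI$ and $\omega$ to the stratum are therefore locally free, and (a) applies on each connected component. Match the piece labelled $(a_1,\dots,a_k)$ with the monomial $\prod\xi_i^{a_i}$ for $U_{n,k}$, and with $\prod\xi_i^{a_i-1}$ for $D_{n,k}$. The resulting isomorphisms are equivariant, since $G$ fixes the classes $\xi_i$ and $\fS_k$ permutes them. This proves \eqref{T}.

If $a_i=0$, there is no condition on $x_i$. Sorting the points of $T_{k,d}$ by the set of such indices gives
\[
T_{k,d}=\coprod_{i+j=k}\fS_k\times_{\fS_i\times\fS_j}\bigl(S^{i}\times T^{+}_{j,d}\bigr).
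\]
By Frobenius reciprocity and the K\"unneth formula,
\[
E^{-}(T_{k,d})=\sum_{i+j=k}E^{-}(S^{i})E^{-}(T^{+}_{j,d}).
\]
Multiply by $(uv)^d$, sum over $d$, and use \eqref{T}.
\end{proof}

For the second comparison, let $Z\subset W$ be finite subschemes whose lengths differ by $r$, and put $Q=I_Z/I_W$. Among the subschemes between $Z$ and $W$, let $A(Z,W)$ be the variety of those obtained by adding one point to $Z$. Let $A'(Z,W)$ be the variety of those obtained by removing one point from $W$. These are the disjoint unions over $x$ of the projective spaces of lines in $\Hom(Q,\bbc_x)$ and in $\Hom(\bbc_x,Q)$, respectively. Since $Q$ has length $r$, each has only even cohomology, of total dimension at most $r$. By (b),
\begin{equation}\label{vanish}
A(Z,W)^{k}\text{ and }A'(Z,W)^{k}\text{ are negligible if }k>r.
\end{equation}

\begin{lemma}\label{cube}
For all $n,k\geq0$ we have $E^{-}(U_{n,k})=E^{-}(D_{n+k,k})$.
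\end{lemma}

\begin{proof}
We may assume $k\geq1$. A point $(Z;Z_1,\dots,Z_k)$ of $U_{n,k}$ determines a pair $Z\subset W$, with $W=\bigcup Z_i$. A point $(W;W_1,\dots,W_k)$ of $D_{n+k,k}$ also determines such a pair, with $Z=\bigcap W_i$. Unions and intersections are scheme-theoretic. In both cases we call the length of $I_Z/I_W$ the \emph{rank} of the point. It is at most $k$, because of the respective maps
\begin{equation}\label{maps}
I_Z/I_W\hookrightarrow\bigoplus_iI_Z/I_{Z_i},\qquad \bigoplus_iI_{W_i}/I_W\twoheadrightarrow I_Z/I_W.
\end{equation}

The rank is lower semicontinuous, and unions and intersections are morphisms on the loci where their length is constant. To see this, embed each $S^{[m]}$, $m\leq n+k$, in a Grassmannian by $Z\mapsto H^0(I_Z\otimes\mathcal L)$, with $\mathcal L$ so ample that all the groups $H^1(I_Z\otimes\mathcal L)$ vanish. The unions and intersections in question then become intersections and sums of linear subspaces.

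\emph{Points of rank $r<k$ contribute nothing.} Let $X(Z,W)\subset U_{n,k}$ be the set of points with a given pair $Z\subset W$, of rank $r<k$. We show by induction on $r$ that it is negligible. It is the open stratum of rank $r$ in $A(Z,W)^{k}$, and $A(Z,W)^{k}$ is negligible by \eqref{vanish}. For $j<r$, the stratum of rank $j$ maps to $S^{[n+j]}$ by taking the union. Its nonempty fibres have the form $X(Z,W')$ and are negligible by induction. So $X(Z,W)$ is negligible by (c). Applying (c) to the map to $S^{[n]}\times S^{[n+r]}$, we find that the whole locus of rank $r$ in $U_{n,k}$ is negligible. The same argument, with $A'$ and intersections in place of $A$ and unions, applies to $D_{n+k,k}$.

\emph{The loci of rank $k$ are isomorphic.} In rank $k$ the maps \eqref{maps} are isomorphisms. So a point of either locus amounts to a pair $Z\subset W$, of lengths $n$ and $n+k$, together with a decomposition
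\[
I_Z/I_W=L_1\oplus\dots\oplus L_k
\]
into subsheaves of length one. Here $I_{Z_i}/I_W=\bigoplus_{j\neq i}L_j$ and $I_{W_i}/I_W=L_i$. The resulting bijection and its inverse are given by
\[
W_i=Z\cup\bigcup_{j\neq i}Z_j,\qquad Z_i=W\cap\bigcap_{j\neq i}W_j,
\]
so they are $G\times\fS_k$-equivariant morphisms. The lemma follows by additivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{difference}]
For $n\geq1$, the fibre of $D_{n,1}\to S^{[n]}$ over $W$ is $A'(\emptyset,W)$, which is nonempty. By \eqref{vanish} and Lemma \ref{descent}, the coefficient of $t^{n}$ in $\Phi$ is a polynomial in $z$ of degree at most $n$ which vanishes at $z=1$. The coefficient of $t^0$ is $1$. Hence $\Phi(1)=1$. By the degree bound and Lemmas \ref{cube} and \ref{updown},
\[
\begin{aligned}
\Phi(z)&=\sum_{n,k\geq0}E^{-}(D_{n+k,k})\,t^{n}(-tz)^{k}=\sum_{n,k\geq0}E^{-}(U_{n,k})\,t^{n}(-tz)^{k}\\
&=\sum_{i\geq0}E^{-}(S^{i})(-tz)^{i}\sum_{n,j\geq0}E^{-}(D_{n,j})\,t^{n}(-uvtz)^{j}.
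\end{aligned}
\]
The last expression is $P(tz)\,\Phi(uvtz)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Start at $z=1$ and apply Theorem \ref{difference} $N$ times:
\[
1=\Phi(1)=\Phi\bigl((uvt)^{N}\bigr)\prod_{m=1}^{N}P\bigl((uv)^{m-1}t^{m}\bigr).
\]
Since $\Phi((uvt)^N)\equiv\Phi(0)\pmod{t^N}$, letting $N\to\infty$ gives
\begin{equation}\label{product}
\sum_{n=0}^{\infty}E(S^{[n]})t^{n}=\prod_{m=1}^{\infty}P\bigl((uv)^{m-1}t^{m}\bigr)^{-1}.
\end{equation}
Substitute \eqref{P} and replace $(u,v)$ by $(-u,-v)$. As $S^{[n]}$ is smooth and projective, the left side becomes $\sum_n F(S^{[n]})t^n$. The right side becomes the product in the theorem.
\end{proof}

\section{K3 surfaces}

In this section $S$ is a complex projective K3 surface, so $H^*(S)$ has dimension $24$ and lies in even degrees.

\begin{proof}[Proof of Corollary \ref{K3}]
By \eqref{P}, the trace of $g$ on $P(z)$ at $u=v=1$ is $\det(1-zg\mid H^{*}(S))$. This polynomial has integer coefficients and its roots are $N$-th roots of unity. It therefore equals $\prod_{d\mid N}(1-z^{d})^{c_d}$ for some integers $c_d$ with $\sum_d d\,c_d=24$. For $k\mid N$ the trace of $g^k$ on $H^*(S)$ is then $\sum_{d\mid k}d\,c_d$, and it equals $e(S^{g^k})$ by the Lefschetz formula. Taking the trace of $g$ in \eqref{product} gives $\prod_{m\geq1}\prod_{d\mid N}(1-t^{md})^{-c_d}$, as required.
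\end{proof}

{\bf Example 1 (eta products).} A nontrivial symplectic automorphism of finite order has order $N=2,3,\dots,8$, and has respectively $8,6,4,4,2,3,2$ fixed points \cite{Mu88}. Recording the exponents in the symbol $\prod d^{c_d}$, we get
\[
1^{8}2^{8},\quad 1^{6}3^{6},\quad 1^{4}2^{2}4^{4},\quad 1^{4}5^{4},\quad 1^{2}2^{2}3^{2}6^{2},\quad 1^{3}7^{3},\quad 1^{2}2^{1}4^{1}8^{2}.
\]
For any $g$ of prime order $\ell$, write the codimension of $H^2(S)^g$ in $H^2(S)$ as $(\ell-1)c$. Then $c_\ell=c$ and $c_1=24-\ell c$. These are the symplectic and non-symplectic formulas of \cite{Z21}.

\medskip

{\bf Example 2 ($n=2$).} Lemma \ref{descent} gives $E(S^{[2]})=E(D_{2,1})-E^{-}(D_{2,2})$. By Lemmas \ref{cube} and \ref{updown}, this reads
\[
E(S^{[2]})=E(S)^{2}+uvE(S)-E^{-}(S^{2}).
\]
A symplectic involution thus has trace $8^2+8-\frac12(8^2-24)=52$ on $[e(S^{[2]})]$. This agrees with the count of invariant curves on a double plane in \cite[Example 3]{Z21}.

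\end{document}
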